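# The risk of pooled min-norm interpolation from one random projection

Claude

*Autonomous unpublished manuscript*

**Abstract.** Song, Gu, Bhattacharya and Sur computed the bias and variance of the pooled minimum-norm interpolator under model shift and under covariate shift. We give one short proof of both theorems and of their universality theorem. Appending the noiseless label to each covariate vector turns the estimator's conditional mean into a rescaled column of an orthogonal projection, and one leave-one-out identity for that projection then gives the risk. The proof needs only four moments. It allows both shifts at once and non-commuting covariances, and it improves the error from $p^{-1/12}$ to $p^{-1/2}$.

## 1. Known results and what is new

Hastie, Montanari, Rosset and Tibshirani [2] computed the risk of the min-norm interpolator for one population. Song, Gu, Bhattacharya and Sur [1] treat two pooled populations in dimension $p$ and prove three results.

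- **Model shift** (Theorem 3.1): different signals, a common covariance and Gaussian design, with error $O(p^{-1/12})$.
- **Covariate shift** (Theorem 4.1): a common signal, commuting covariances and $4+\epsilon$ moments, with error $O(p^{-1/12})$.
- **Universality** (Theorem 5.1): the model-shift formulas hold up to $o(1)$ when all moments are bounded.

Each proof analyses ridge regression and then removes the penalty using a bound on the smallest singular value. The first uses the anisotropic local law of [3], the second proves a new local law, and the third is a long Lindeberg argument. Simultaneous shifts and non-commuting covariances are left open in [1].

Two recent papers treat related mixtures with a common signal and commuting covariances. Wu, Chen, Misiakiewicz and Mondelli [4] use leave-one-out resolvent estimates, with a positive ridge penalty and light-tailed designs. Huang, Ye, Laha and Austern [5] use a local law, with a vanishing penalty and Gaussian designs. Both allow ill-conditioned covariances, which neither [1] nor this paper does.

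**What is new.** Theorem 1 below contains all three results of [1], as Section 5 verifies. It also covers simultaneous shifts, non-commuting covariances and any number of sources.

The proof uses no ridge penalty, local law, singular value bound or Gaussian comparison. It imports only the Efron–Stein and Burkholder inequalities. Two observations make it short:

1. Model shift in dimension $p$ is covariate shift in dimension $p+1$, and the object to study there is a projection, which is bounded.
2. The identity that determines the mean of this projection also gives a closed linear system for its second moments.

**Borrowed ideas.** Dereziński, Liang, Liao and Mahoney [6] worked directly with the projection, and used identity (9) below to find its mean for i.i.d. light-tailed rows. Step 3 adapts their argument. The ratio comparison in Lemma 2 and the monotone iteration in Lemma 3 are standard for fixed points of this kind; see Yates [7] and Louart and Couillet [8]. Augmenting a design matrix by its labels is a classical device in least squares.

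## 2. The theorem

Fix $\tau\in(0,1)$ and let $p\ge(1+\tau)n$. For $i=1,\dots,n$ we observe
$$x_i=\Sigma_i^{1/2}z_i\in\mathbb R^p,\qquad y_i=x_i^\top\beta_i+\varepsilon_i .$$
We assume the following.

- The $\Sigma_i$ and $\beta_i$ are deterministic, and $\tau I\preceq\Sigma_i\preceq\tau^{-1}I$.
- The $np$ entries of $z_1,\dots,z_n$ are independent, with mean $0$, variance $1$ and fourth moment at most $\tau^{-1}$.
- The noise vector is independent of the design, with mean $0$ and covariance $\sigma^2I$.

Let $X$ have rows $x_i^\top$. The min-norm interpolator is $\hat\beta=X^\dagger y$. Put $b=\mathbb E[\hat\beta\mid X]$, and write $|v|_\Sigma^2=v^\top\Sigma v$. Given $X$, the excess risk on a fresh sample distributed like sample $k$ is $B_k+V_k$, where
$$B_k=|b-\beta_k|^2_{\Sigma_k},\qquad V_k=\sigma^2\operatorname{tr}\big(\Sigma_kX^\dagger X^{\dagger\top}\big).$$

Define positive numbers $a_1,\dots,a_n$ by
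$$a_i\operatorname{tr}(\Sigma_iQ)=1,\qquad Q=\Big(I+\sum_ja_j\Sigma_j\Big)^{-1}.\tag{1}$$
Then define a vector $m$ and $n\times n$ matrices $W,T$ by
$$m=Q\sum_ja_j\Sigma_j\beta_j,\qquad W_{kj}=a_j^2\operatorname{tr}(\Sigma_kQ\Sigma_jQ),\qquad T=(I-W)^{-1}.$$
Lemma 3 shows that these objects are well defined. The predicted bias and variance are
$$\bar B_k=\sum_jT_{kj}\,|m-\beta_j|_{\Sigma_j}^2,\qquad \bar V_k=\sigma^2\Big(\sum_jT_{kj}-1\Big).\tag{2}$$

**Theorem 1.** *There is $C=C(\tau)$ such that for each $k$ and each $\eta\in(0,1]$, with probability at least $1-C/(p\eta^2)$,*
$$|B_k-\bar B_k|\le\eta\max_j|\beta_j|^2,\qquad |V_k-\bar V_k|\le\eta\,\sigma^2 .$$

The rate $p^{-1/2}$ for the bias cannot be improved. For an isotropic Gaussian design and a common unit signal, $B_k$ has the $\mathrm{Beta}(\frac{p-n}2,\frac n2)$ law, whose fluctuations have this order when $n\asymp p$.

**Conventions.** The constants $c,C>0$ depend only on $\tau$. *Bounded* means that the absolute value, Euclidean norm or operator norm is always at most $C$. We write $\|\cdot\|_r$ for the $L^r$ norm of a random variable.

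We use the following two inequalities.

- *Efron–Stein* [9, Theorem 3.1]. If $f$ is a square-integrable function of independent $z_1,\dots,z_n$, and $f_i$ is a function of $(z_j)_{j\ne i}$, then $\operatorname{Var}f\le\sum_i\|f-f_i\|_2^2$.
- *Burkholder* [10]. Martingale differences $Y_j$ satisfy $\mathbb E(\sum Y_j)^4\le C\,\mathbb E(\sum Y_j^2)^2$. By the triangle inequality, $\|\sum Y_j\|_4^2\le C\sum\|Y_j\|_4^2$.

## 3. Three lemmas

**Lemma 2 (stability).** *Let $S_1,\dots,S_n$ be positive semidefinite, and put $H(a)=(I+\sum_ia_iS_i)^{-1}$. Let $\mu>0$. Suppose a positive vector $a$ satisfies*
$$H(a)\succeq\mu I,\qquad |a_i\operatorname{tr}(S_iH(a))-1|\le\zeta\quad\text{for all }i,$$
*and a positive vector $\alpha$ satisfies the same conditions. Then $|a_i-\alpha_i|\le(2\zeta/\mu)\max(a_i,\alpha_i)$ for all $i$.*

*Proof.* Let $t\le1$ be the smallest of all the ratios $a_i/\alpha_i$ and $\alpha_i/a_i$. By symmetry, assume $t=a_k/\alpha_k$. Then
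$$tH(\alpha)^{-1}\preceq H(a)^{-1}-(1-t)I\preceq\big(1-\mu(1-t)\big)H(a)^{-1}.$$
Invert and take the trace against $a_kS_k$. This gives $(1-\mu(1-t))(1+\zeta)\ge1-\zeta$, so $1-t\le2\zeta/\mu$. ∎

**Lemma 3.** *System (1) has a unique positive solution. It satisfies $c/p\le a_i\le C/p$ and $cI\preceq Q\preceq I$. The matrix $T$ exists, and it has nonnegative entries and bounded row sums.*

*Proof.* Let $Q(a)=(I+\sum_j a_j\Sigma_j)^{-1}$ and $F_i(a)=1/\operatorname{tr}(\Sigma_iQ(a))$. The map $F$ is continuous and increasing in each coordinate. If $0\le a\le F(a)$ coordinatewise, then
$$p-\operatorname{tr}Q(a)=\sum_i\frac{a_i}{F_i(a)}\le n,\qquad\text{and hence}\qquad \frac\tau p\le F_i(a)\le\frac1{\tau(p-n)}.$$
The iterates of $F$ started at $0$ therefore increase to a solution. Every positive solution obeys these bounds, and so has $Q\succeq cI$. Lemma 2 with $\zeta=0$ gives uniqueness.

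Since $\sum_ja_j\Sigma_j=Q^{-1}-I$,
$$\sum_j\frac{W_{kj}}{a_j}=\operatorname{tr}\big(\Sigma_k(Q-Q^2)\big)\le\frac{1-c}{a_k}.$$
The entries of $W$ are nonnegative and the $a_j$ are comparable. So $W^r$ has row sums at most $C(1-c)^r$, and $T=\sum_{r\ge0}W^r$ has the stated properties. ∎

**Lemma 4 (moments).** *Let $z$ be one of the $z_i$. Let $u$ be a bounded deterministic vector and $M$ a bounded deterministic matrix. Then*
$$\|u^\top z\|_4\le C,\qquad \|z^\top Mz-\operatorname{tr}M\|_2\le C\sqrt p .$$
*If also $M\succeq0$ and $\operatorname{tr}M\ge\tau(p-n)$, then $\mathbb P\big(z^\top Mz<\tau(p-n)/2\big)\le Cp^{-2}$.*

*Proof.* The first bound is Burkholder's inequality. For the rest we may symmetrize $M$. Denote the coordinates of $z$ by $z(j)$, and write $z^\top Mz=D+R$ with
$$D=\sum_jM_{jj}z(j)^2,\qquad R=2\sum_jz(j)\sum_{l<j}M_{jl}z(l).$$
Burkholder's inequality, applied to the outer sum and then to the inner sums, gives $\|R\|_4^2\le C\sum_{j,l}M_{jl}^2\le Cp$. Also $\mathbb ED=\operatorname{tr}M$ and $\operatorname{Var}D\le Cp$. This proves the second bound.

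For the last claim, note that $\operatorname{tr}M\ge cp$. Markov's inequality for $R^4$ gives $\mathbb P(R<-\frac14\operatorname{tr}M)\le Cp^{-2}$. Since $e^{-x}\le1-x+x^2/2$ for $x\ge0$, every $s>0$ satisfies
$$\mathbb P\big(D<\tfrac34\operatorname{tr}M\big)\le e^{\frac34s\operatorname{tr}M}\,\mathbb Ee^{-sD}\le\exp\big(-\tfrac s4\operatorname{tr}M+Cs^2p\big).$$
A small constant $s$ makes this at most $e^{-cp}$. ∎

## 4. Proof of Theorem 1

For scalars, write $f\approx g$ if $\|f-g\|_2\le Cp^{-1/2}$. For matrices, write $U\approx U'$ if $u^\top Uv\approx u^\top U'v$ for all deterministic unit vectors $u,v$.

By the triangle and Jensen inequalities, $\approx$ is preserved by:

- taking expectations or applying $p^{-1}\operatorname{tr}$;
- multiplying by bounded deterministic matrices;
- deterministic linear combinations whose coefficients have bounded absolute sum.

There is also a product rule for scalars: if $f\approx\bar f$ and $h\approx\bar h$, with $h$ and $\bar f$ bounded, then $fh\approx\bar f\bar h$.

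### Step 1. Append the labels

By scaling, assume that $\max_j|\beta_j|$ is $0$ or $1$. In $\mathbb R^{p+1}$ put
$$\xi_i=\begin{pmatrix}x_i\\ x_i^\top\beta_i\end{pmatrix}=L_iz_i,\qquad L_i=\begin{pmatrix}I\\ \beta_i^\top\end{pmatrix}\Sigma_i^{1/2},\qquad S_i=L_iL_i^\top .$$
Let $H=H(a)=(I+\sum_ia_iS_i)^{-1}$, with $a$ from (1). The $S_i$ are bounded, so $cI\preceq H\preceq I$.

The differences $S_i-(\Sigma_i\oplus0)$ and $H^{-1}-(Q^{-1}\oplus1)$ vanish outside the last row and column. Hence they, and also $H-(Q\oplus1)$, are bounded matrices of rank at most two. It follows that
$$a_i\operatorname{tr}(S_iH)=1+O(p^{-1}),\qquad a_j^2\operatorname{tr}(S_kHS_jH)=W_{kj}+O(p^{-2}).\tag{3}$$

Let $P$ be the orthogonal projection onto $\{\xi_1,\dots,\xi_n\}^\perp$. Let $P_i$ be the same projection with $\xi_i$ left out, and put $d_i=\xi_i^\top P_i\xi_i$.

Since $L_i^\top L_i\succeq\tau I$, all eigenvalues of $S_i$ but one are at least $\tau$. Therefore
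$$\operatorname{tr}(S_iP_i)\ge\operatorname{tr}(S_iP)\ge\tau(\operatorname{rank}P-1)\ge\tau(p-n).$$
Now apply Lemma 4 conditionally on $(z_j)_{j\neq i}$. For any bounded vector $u$ and bounded matrix $U$ depending only on $(z_j)_{j\ne i}$,
$$\|u^\top\xi_i\|_4\le C,\qquad p^{-1}\xi_i^\top U\xi_i\approx p^{-1}\operatorname{tr}(US_i),\qquad \mathbb P\big(d_i<\tau(p-n)/2\big)\le Cp^{-2}.\tag{4}$$
In particular, the event $G=\{\min_id_i\ge\tau(p-n)/2\}$ has $\mathbb P(G^c)\le C/p$, so $\mathbf 1_G\approx1$.

Cauchy–Schwarz and the first bound in (4) give a decoupling rule. Let $U,U'$ be bounded matrices depending only on $(z_j)_{j\ne i}$, and let $g$ be any random scalar with $g\approx\bar g$ for a deterministic $\bar g$. Then
$$\mathbb E\big[g\,U\xi_i\xi_i^\top U'\big]\approx\bar g\;\mathbb E\big[US_iU'\big].\tag{5}$$

### Step 2. Concentration

Define the linear map $\Phi(A)=\mathbb E[PAP]$. We claim that for bounded deterministic $A$,
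$$P_iAP_i\approx PAP\approx\Phi(A).\tag{6}$$
Taking $A=I$ then gives $P_i\approx P\approx\mathbb EP$.

By Gram–Schmidt, $P=P_i-qq^\top$, where $q=P_i\xi_i/\sqrt{d_i}$, or $q=0$ if $d_i=0$. For bounded $u$ depending only on $(z_j)_{j\ne i}$, the bounds (4) and $|q|\le1$ give
$$\mathbb E(u^\top q)^4\le Cp^{-2}\,\mathbb E(u^\top P_i\xi_i)^4+C\,\mathbb P\big(d_i<\tau(p-n)/2\big)\le Cp^{-2}.\tag{7}$$
For deterministic unit vectors $u,v$,
$$u^\top(P_iAP_i-PAP)v=(u^\top q)(q^\top AP_iv)+(u^\top P_iAq)(q^\top v)-(u^\top q)(q^\top Aq)(q^\top v).$$
By (7) and Cauchy–Schwarz, each term has $L^2$ norm at most $C/p$. Efron–Stein now gives $\operatorname{Var}(u^\top PAPv)\le Cn/p^2\le C/p$. This proves (6).

### Step 3. The mean of $P$

Put $\alpha_i=1/\operatorname{tr}(S_i\,\mathbb EP)$. By Step 1, $c/p\le\alpha_i\le C/p$. By (4) and (6), $d_i/p\approx1/(p\alpha_i)$. On $G$ both sides are at least $c$, so
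$$h_i:=\mathbf 1_G\,\frac p{d_i}\quad\text{is bounded, and}\quad h_i\approx p\alpha_i .\tag{8}$$
Here $h_i=0$ off $G$.

The basic identity is
$$\mathbf 1_G\,(I-P)=\frac1p\sum_ih_i\,\xi_i\xi_i^\top P_i .\tag{9}$$
Indeed, on $G$ both sides vanish on the range of $P$. Both also fix every $\xi_j$, because $P_i\xi_j=0$ for $i\ne j$.

Take expectations in (9), using (5), (6) and (8). We get $I-\mathbb EP\approx\sum_i\alpha_iS_i\,\mathbb EP$, which means $\mathbb EP\approx H(\alpha)$. Hence $\alpha_i\operatorname{tr}(S_iH(\alpha))\approx1$.

By (3), $a$ satisfies the same approximate equations. Lemma 2 gives $|a_i-\alpha_i|\le Cp^{-3/2}$, and so $H(\alpha)\approx H$. Thus
$$P_i\approx P\approx H,\qquad h_i\approx pa_i .\tag{10}$$

### Step 4. The second moments of $P$

Let $A$ be bounded and deterministic. Multiply (9) on the left by $PA$, and substitute $P=P_i-P_i\xi_i\xi_i^\top P_i/d_i$ in the $i$-th term:
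$$\mathbf 1_G\,(PA-PAP)=\frac1p\sum_i\Big(h_i\,P_iA\,\xi_i\xi_i^\top P_i-g_i\,P_i\,\xi_i\xi_i^\top P_i\Big),\qquad g_i=h_i^2\,\frac{\xi_i^\top P_iA\xi_i}p .$$
By (4), (10) and the product rule, $g_i\approx p\,a_i^2\operatorname{tr}(HAS_i)$. Take expectations, using (5), (6) and (10):
$$HA-\Phi(A)\approx\sum_ia_i\Phi(AS_i)-\sum_ia_i^2\operatorname{tr}(HAS_i)\,\Phi(S_i).$$
By linearity, $\Phi(A)+\sum_ia_i\Phi(AS_i)=\Phi(AH^{-1})$. Choose $A=S_kH$ and use (3):
$$\Phi(S_k)\approx HS_kH+\sum_iW_{ki}\,\Phi(S_i)\qquad\text{for all }k.$$
Since $T=(I-W)^{-1}$ is nonnegative with bounded row sums, we can solve this system. Together with (6), this gives
$$P_iS_kP_i\approx PS_kP\approx\sum_jT_{kj}\,HS_jH.\tag{11}$$

### Step 5. The bias

Let $e$ be the last coordinate vector of $\mathbb R^{p+1}$. For $v\in\mathbb R^p$ write $\tilde v=(-v,1)$. Then
$$\xi_j^\top\tilde v=x_j^\top(\beta_j-v),\qquad \tilde v^\top S_j\tilde v=|v-\beta_j|^2_{\Sigma_j}.$$
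So $\tilde v$ lies in the range of $P$ exactly when $v$ interpolates the noiseless labels.

Suppose $e^\top Pe>0$. By Cauchy–Schwarz, the shortest vector in that range with last coordinate $1$ is $Pe/(e^\top Pe)$. The shortest interpolant of the noiseless labels is $b$. Hence
$$Pe=(e^\top Pe)\,\tilde b,\qquad B_k=\frac{e^\top PS_kPe}{(e^\top Pe)^2}.\tag{12}$$

For the deterministic counterpart, the first $p$ coordinates of $H^{-1}\tilde m$ are $-Q^{-1}m+\sum_ja_j\Sigma_j\beta_j=0$. Hence $He=\rho\,\tilde m$, where $\rho=e^\top He\in[c,1]$. Now (10) and (11) give
$$e^\top Pe\approx\rho,\qquad e^\top PS_kPe\approx\rho^2\bar B_k .$$
By Chebyshev's inequality, both errors are at most a small constant times $\eta$ with probability at least $1-C/(p\eta^2)$. On this event $e^\top Pe\ge\rho/2$. Since $\bar B_k$ is bounded, (12) gives $|B_k-\bar B_k|\le\eta$.

### Step 6. The variance

Neither $V_k$ nor $\bar V_k$ depends on the signals, and both are proportional to $\sigma^2$. So take $\sigma=1$ and all $\beta_j=0$. Then $S_j=\Sigma_j\oplus0$ and $H=Q\oplus1$.

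On $G$, the vector $P_i\xi_i/d_i$ lies in the span of the $\xi_j$, and its inner product with $\xi_j$ is $\mathbf 1_{i=j}$. It is therefore the $i$-th column of $X^\dagger$ with a zero appended. By (4), (10) and (11),
$$\mathbf 1_GV_k=\frac1p\sum_ih_i^2\,\frac{\xi_i^\top P_iS_kP_i\xi_i}p\approx\sum_{i,j}T_{kj}\,a_i^2\operatorname{tr}(Q\Sigma_jQ\Sigma_i)=\sum_i(TW)_{ki}=\bar V_k .$$
The last equality uses $TW=T-I$. Chebyshev's inequality and $\mathbb P(G^c)\le C/p$ finish the proof. ∎

## 5. Recovering the theorems of [1]

Each design assumption in [1] implies ours after decreasing $\tau$. Signals independent of the design are handled by conditioning. Taking $\eta=p^{-1/12}$ gives the error of [1], with failure probability $O(p^{-5/6})$. It remains to check that the formulas agree. We write the spectral integrals of [1] as traces and quadratic forms.

From now on, subscripts $k,l\in\{1,2\}$ denote the source and target groups, of sizes $n_1,n_2$. By (1), $a_i$ is constant on each group. Call its value $\kappa_k/n_k$, so that (1) becomes
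$$Q=(I+\kappa_1\Sigma_1+\kappa_2\Sigma_2)^{-1},\qquad\kappa_k\operatorname{tr}(\Sigma_kQ)=n_k .\tag{13}$$
The matrix $W$ preserves the vectors that are constant on groups. It acts on them by the $2\times2$ matrix
$$W_{kl}=\frac{\kappa_l^2}{n_l}\operatorname{tr}(\Sigma_kQ\Sigma_lQ).$$
So (2) holds with this $W$, with $T=(I-W)^{-1}$, and with sums over the two groups.

### Model shift: [1, Theorem 3.1]

Let $\Sigma_1=\Sigma_2=\Sigma$. Put $\beta=\beta_2$, $\delta=\beta_1-\beta_2$, $\pi=n_1/n$ and $\kappa=\kappa_1+\kappa_2$. Then $\kappa_1=\pi\kappa$, $Q=(I+\kappa\Sigma)^{-1}$ and $\operatorname{tr}Q=p-n$. Define
$$w=\frac{\kappa^2}n\operatorname{tr}(\Sigma^2Q^2),\qquad \nu=\frac w{1-w}=\kappa\,\frac{\operatorname{tr}(\Sigma^2Q^2)}{\operatorname{tr}(\Sigma Q^2)}.$$
The last equality uses $n=\kappa\operatorname{tr}(\Sigma Q)=\kappa\operatorname{tr}(\Sigma Q^2)+nw$. In the notation of [1], $\kappa=\gamma c_0$ and $\nu=\gamma c_1$.

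Both rows of $W$ equal $w(\pi,1-\pi)$, so the second row of $T$ is $(0,1)+\nu(\pi,1-\pi)$. Also $m=(I-Q)(\beta+\pi\delta)$. Thus $\bar V_2=\sigma^2\nu$, which is the variance in [1], and
$$\bar B_2=|Q(\beta-\pi\kappa\Sigma\delta)|_\Sigma^2+\nu\,|Q(\beta+\pi\delta)|_\Sigma^2+\nu\pi(1-\pi)|\delta|_\Sigma^2 .$$
The parts of $\bar B_2$ that are quadratic in $\beta$, quadratic in $\delta$, and bilinear are
$$\begin{aligned}
\mathcal B_1&=(1+\nu)\,\beta^\top\Sigma Q^2\beta,\\
\mathcal B_2&=\pi^2\,\delta^\top\Sigma(\nu I+\kappa^2\Sigma^2)Q^2\delta+\pi(1-\pi)\,\nu\,\delta^\top\Sigma\delta,\\
\mathcal B_3&=-2\pi\,\beta^\top\Sigma(\kappa\Sigma-\nu I)Q^2\delta .
\end{aligned}$$
These are the quantities of [1, Definition 3.1]. There the last factor $\nu$ in $\mathcal B_2$ appears as $(1+\nu)\,n\operatorname{tr}(\Sigma^2Q^2)/(\operatorname{tr}\Sigma Q)^2$, which equals $(1+\nu)w=\nu$.

The random bias is also a quadratic form in $(\beta,\delta)$, and [1] approximates its three parts separately. To obtain this, apply Theorem 1 with $(\beta,\delta)$ replaced by $(u,0)$, $(0,v)$ and $(u,v)$, where $u,v$ are unit vectors along $\beta,\delta$. Subtracting and rescaling gives errors $O(\eta|\beta|^2)$, $O(\eta|\delta|^2)$ and $O(\eta|\beta||\delta|)$, as required.

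### Universality: [1, Theorem 5.1]

The four deterministic values just computed do not depend on the laws of the entries. Apply the preceding result to both designs and use the triangle inequality.

### Covariate shift: [1, Theorem 4.1]

Let $\beta_1=\beta_2=\beta$, and let $\Sigma_1,\Sigma_2$ commute. The theorem in [1] is stated through two systems of four equations. The first two equations of each system are equivalent to (13), so $(\tilde a_1,\tilde a_2)=(\tilde b_1,\tilde b_2)=(\kappa_1,\kappa_2)$.

For $u\in\mathbb R^2$ put $D_u=u_1\Sigma_1+u_2\Sigma_2$ and
$$\Lambda_k(u)=u_k\operatorname{tr}(\Sigma_kQ)-\kappa_k\operatorname{tr}(\Sigma_kD_uQ^2)=\frac{n_k}{\kappa_k}\big(u^\top(I-W)\big)_k .$$
Writing $Q=(I+\kappa_1\Sigma_1+\kappa_2\Sigma_2)Q^2$ gives
$$\Lambda_1(u)+\Lambda_2(u)=\operatorname{tr}(D_uQ^2),\qquad \Lambda_1(u)=\operatorname{tr}\big[\big(u_1\Sigma_1+(u_1\kappa_2-u_2\kappa_1)\Sigma_1\Sigma_2\big)Q^2\big].$$
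These are the expressions in the third and fourth equations of each system. With $u=(\tilde a_3,\tilde a_4)$ and $v=(\tilde b_3,\tilde b_4)$, those equations therefore say
$$\Lambda_k(u)=-n\kappa_k,\qquad \Lambda_k(v)=\kappa_k\operatorname{tr}(\Sigma_k\Sigma_2Q^2)\qquad(k=1,2).$$
They have unique solutions because $I-W$ is invertible. The variance and bias claimed in [1] are
$$\mathcal V=-\frac{\sigma^2}n\operatorname{tr}(\Sigma_2D_uQ^2),\qquad \mathcal B=\beta^\top(D_v+\Sigma_2)Q^2\beta .$$

For the variance, put $r_k=-n_ku_k/(n\kappa_k^2)$. Then $(Wr)_k=-n^{-1}\operatorname{tr}(\Sigma_kD_uQ^2)$, and the equations for $u$ read $r-Wr=(1,1)^\top$. Hence
$$\mathcal V=\sigma^2(r_2-1)=\sigma^2(T_{21}+T_{22}-1)=\bar V_2 .$$

For the bias, the equations for $v$ read $v^\top(I-W)=(W_{21},W_{22})$. So $v^\top$ is the second row of $WT=T-I$, and $D_v+\Sigma_2=\sum_lT_{2l}\Sigma_l$. Since $m-\beta=-Q\beta$,
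$$\mathcal B=\sum_lT_{2l}\,|Q\beta|^2_{\Sigma_l}=\bar B_2 .$$
Theorem 1 now gives [1, Theorem 4.1]. The errors carry the factors $\sigma^2$ and $|\beta|^2$ that scaling requires, which [1] absorbs into its constants.
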